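\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frs}{\mathfrak{s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The reduction covariant by linear algebra]{The reduction covariant of a stably graded Lie algebra, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Thorne's theorem attaching a canonical Cartan involution to each stable vector in a graded real semisimple Lie algebra. Existence and uniqueness come together, from the invertibility of a single linear map, and the argument yields a formula valid for every stable grading.
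\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $m \geq 1$, and let $\frh = \oplus_{i \in \bZ/m\bZ} \frh_i$ be a real semisimple Lie algebra, graded so that $[\frh_i, \frh_j] \subset \frh_{i+j}$. The graded automorphisms of $\frh$ form an algebraic group, whose identity component $G$ is reductive and acts on $V = \frh_1$ \cite{Vin76}. A vector in $V$ is called stable if its geometric $G$-orbit is closed and its stabilizer is finite. The grading is called stable if the locus $V^s$ of such vectors is non-empty.

Representations of this kind arise in descent on the Jacobians of curves, where one wants to find orbit representatives with small coefficients. The tool for this is a \emph{reduction covariant}: a map $\cR$ from $V^s(\bR)$ to the symmetric space of $G$ which commutes with the action of $G(\bR)$. Thorne \cite[Theorem 2.7]{Tho24} constructed one for every stable grading, by proving that each $T \in V^s(\bR)$ determines exactly one Cartan involution $\theta$ of $\frh$ with
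\begin{equation}\label{eqn_conditions}
[T, \theta(T)] = 0 \quad \text{and} \quad \theta(\frh_i) \subset \frh_{-i} \text{ for all } i \in \bZ/m\bZ.
\end{equation}
His proof starts from the fact that $T$ is regular semisimple \cite[Lemma 13]{Ree12}. For existence, he defines a Cartan involution of the disconnected group $C \rtimes \mu_m$, where $C$ is the maximal torus centralizing $T$, and extends it to $\Aut(\frh)$ using the extension theorem for Cartan involutions of possibly disconnected reductive groups (\cite[Theorem 3.12]{Ada18}; see also \cite{Mos55}). Uniqueness is proved by a separate argument.

In this paper we replace both arguments, and the extension theorem, by one linear equation. Let $\sigma$ be the automorphism of $\frh_\bC$ which defines the grading. The compact real forms of $\frh_\bC$ adapted to the centralizer of $T$ make up an affine space. On this space $\sigma$ acts by an affine map $X \mapsto \sigma X + Y$, and the conditions (\ref{eqn_conditions}) become
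\[ (1 - \sigma) X = Y. \]
Because $T$ has finite stabilizer, $1 - \sigma$ is invertible. The solution, being unique, is defined over $\bR$. The only theorem about real forms that we need to quote is Weyl's construction of a compact form from root vectors.

The closest precedent that we know for this point of view is an argument of Vinberg, recorded by L\^e \cite[proof of Theorem 3.4]{Le11}. It finds a Cartan involution satisfying the second condition of (\ref{eqn_conditions}) by applying Cartan's fixed point theorem to the non-positively curved space of all compact forms. One could go on from there to arrange the first condition by minimizing the length of $T$, in the manner of Kempf and Ness \cite{Kem79}. Our observation is that imposing the conditions in the opposite order makes the space flat, so that neither Cartan's theorem nor a minimization is required. For the stable $\bZ/2\bZ$-grading of $\frs\frl_{2g+1}$, a direct construction using eigenvectors is already known (\cite[\S 3]{Tho24}, \cite[\S 2]{Lag24}). The reduction algorithm of \cite[\S 4]{Tho24} is independent of the theorem considered here, and we do not discuss it.

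\subsection{Outline} The theorem is proved in \S \ref{sec_covariant}. In \S \ref{sec_example}, which is not needed for the proof, we express the resulting inner product as a geometric mean and work out the case $m = 2$.

\subsection{Notation} The Killing form is denoted by $B$, and a subscript $\bC$ indicates complexification. We write $\kappa$ for the complex conjugation of $\frh_\bC$ with respect to $\frh$, and $H = \Aut(\frh)^0$ for the adjoint group, a connected algebraic group over $\bR$. We use freely the elementary theory of complex semisimple Lie algebras, as in \cite[Chapters I, II]{Kna02}. In particular, derivations are inner, and the centralizer of a semisimple element is reductive and contains a Cartan subalgebra.

\section{The reduction covariant}\label{sec_covariant}

We first describe the affine space in which the argument takes place, and then bring in the grading.

\subsection{Background on compact forms}

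\begin{defn}
A compact conjugation of a complex semisimple Lie algebra $\frl$ is a conjugate-linear involution $\tau$ of $\frl$, preserving the bracket, for which the Hermitian form $\langle X, Y \rangle_\tau = -B(X, \tau Y)$ is positive definite.
\end{defn}

These are the conjugations with respect to the compact real forms of $\frl$. Any linear or conjugate-linear automorphism $\phi$ of $\frl$ therefore permutes them, by $\tau \mapsto \phi \tau \phi^{-1}$.

Let $\frc \subset \frl$ be a Cartan subalgebra, and let $\fra \subset \frc$ be the real subspace on which all roots take real values, so that $\frc = \fra \oplus \sqrt{-1}\, \fra$. Let $E$ be the set of compact conjugations which preserve $\frc$. Weyl's construction shows that $E$ is non-empty: for suitably normalized root vectors $X_\alpha$, it contains the conjugate-linear map which is $-1$ on $\fra$ and sends $X_\alpha$ to $-X_{-\alpha}$ (\cite[Theorem 6.11]{Kna02} and its proof). The next proposition is proved by the classical device used to show that compact forms are conjugate (cf.\ \cite[Chapter III, \S 7]{Hel78}).

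\begin{proposition}\label{prop_affine}
Let $\tau \in E$. Then $\tau = -1$ on $\fra$, and $X \mapsto \tau e^{\ad X}$ is a bijection $\fra \to E$.
\end{proposition}
\begin{proof}
Let $X \in \fra$. By invariance of $B$, the adjoint of $\ad X$ with respect to $\langle \cdot, \cdot \rangle_\tau$ is $-\ad(\tau X)$, which commutes with $\ad X$ because $\tau X \in \frc$. A normal operator with real eigenvalues is self-adjoint, so $\tau X = -X$. It follows that $\tau e^{\ad X}$ is an involution. Its Hermitian form $\langle \cdot, e^{\ad X} \cdot \rangle_\tau$ is positive definite, so it lies in $E$. It determines $X$, since the exponential is injective on self-adjoint operators.

Now let $\tau' \in E$, and consider the automorphism $p = \tau \tau'$ of $\frl$. It is self-adjoint and positive, as $\langle \cdot, p\, \cdot \rangle_\tau = \langle \cdot, \cdot \rangle_{\tau'}$. Its eigenspaces satisfy $[\frl(\lambda), \frl(\mu)] \subset \frl(\lambda\mu)$, so $\log p$ is a derivation, say $\log p = \ad X$. Both $\tau$ and $\tau'$ are $-1$ on $\fra$, so $p$ is trivial on $\frc$. Thus $X$ centralizes $\frc$, and so lies in $\frc$. The eigenvalues of $\log p$ are real, hence $X \in \fra$, and $\tau' = \tau e^{\ad X}$.
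\end{proof}

\subsection{Cartan involutions}\label{subsec_dictionary}
We recall how the usual definitions fit together. An involution $\theta$ of the real semisimple Lie algebra $\frh$ is a Cartan involution if $-B(X, \theta Y)$ is positive definite, or equivalently if its conjugate-linear extension $\tau = \theta\kappa$ is a compact conjugation. Thus the Cartan involutions of $\frh$ correspond bijectively to the compact conjugations of $\frh_\bC$ which commute with $\kappa$.

An involution $\theta$ of a connected reductive group $L$ over $\bR$ is a Cartan involution if $K_L = \{ g \in L(\bC) \mid \theta(g) = \overline{g} \}$ is compact. The symmetric space $X_L$ is the set of these, with $g \in L(\bR)$ acting by $\theta \mapsto \Ad(g) \theta \Ad(g)^{-1}$. The involutions of $H$ are the maps $g \mapsto \theta g \theta^{-1}$, for $\theta$ an involution of $\frh$, and the two definitions agree. Indeed, $K_H$ is the centralizer of $\tau = \theta\kappa$ in $H(\bC)$. If $\tau$ is a compact conjugation, then $K_H$ is closed in the unitary group of $\langle \cdot, \cdot \rangle_\tau$, hence compact. If $K_H$ is compact, then its Lie algebra, the fixed space of $\tau$, is a compact real form.

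\subsection{Application to stable vectors}
Let $\frh$ be graded as in the introduction, and put $\frl = \frh_\bC$ and $\frl_i = \frh_{i, \bC}$. Fix a primitive $m$th root of unity $\zeta$, and let $\sigma$ be the automorphism of $\frl$ which acts on $\frl_i$ by $\zeta^i$.

Like Thorne, we start from the following known fact \cite[Lemma 13]{Ree12}. Since that reference is written for simple Lie algebras, we include a proof. Its two steps are adapted from \cite[Proposition 3]{Vin76} and \cite[Lemma 8.1]{Kac90}, and nothing in them is used later.

\begin{lemma}\label{lem_regular}
The centralizer $\frc \subset \frl$ of a stable vector $T$ is a Cartan subalgebra. It is preserved by $\sigma$, and $\frc \cap \frl_0 = 0$.
\end{lemma}
\begin{proof}
We have $\sigma \frc = \frc$ because $\sigma T = \zeta T$, and $\frc \cap \frl_0 = 0$ because this is the Lie algebra of the stabilizer of $T$.

Let $T = S + N$ be the Jordan decomposition; by its uniqueness, $S, N \in \frl_1$. As $N$ is nilpotent and commutes with $\frc$, it lies in $\frc^\perp = [\frl, T]$. So $N = [Y, T]$, where we may take $Y \in \frl_0$. Then $(\ad T)^2 Y = 0$, whence $[Y, S] = 0$ and $[Y, N] = N$. The orbit of $T$ contains $e^{t \ad Y} T = S + e^t N$ for all $t$. Being closed, it contains $S$, and so $T$ is semisimple.

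It remains to show that the graded semisimple algebra $\frs = [\frc, \frc]$, which has $\frs_0 = 0$, is zero. If not, choose $0 \neq X \in \frs_k$ with $k \geq 1$ minimal. Every progression $j, j+k, j+2k, \dots$ meets $\{0, \dots, k-1\}$ modulo $m$, so $\ad X$ is nilpotent on $\frs$. For $Z \in \frs_j$, the operator $\ad X \ad Z$ then has trace zero on $\frs$: it shifts degrees if $j \neq -k$, and it is nilpotent if $j = -k$, as $[X, Z] \in \frs_0 = 0$. This contradicts the non-degeneracy of the Killing form of $\frs$.
\end{proof}

\begin{theorem}[Thorne]\label{thm_main}
Let $(G, V)$ be the pair attached to a stable $\bZ/m\bZ$-grading of a real semisimple Lie algebra $\frh$.
\begin{enumerate}
\item If $T \in V^s(\bR)$, then exactly one Cartan involution $\theta_T$ of $H$ satisfies $[T, \theta_T(T)] = 0$ and $\theta_T(\frh_i) \subset \frh_{-i}$ for all $i \in \bZ/m\bZ$.
\item The formula $\cR(T) = \theta_T|_G$ defines a $G(\bR)$-equivariant map $V^s(\bR) \to X_G$.
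\end{enumerate}
\end{theorem}
\begin{proof}
Let $\frc \subset \frl$ be the centralizer of $T$, and define $\fra$ and $E$ as above. For a compact conjugation $\tau$, the condition $[T, \tau T] = 0$ says that $\tau \in E$. Indeed, it implies that $\tau T \in \frc$, so the centralizer $\tau\frc$ of $\tau T$ contains, and hence equals, $\frc$; the converse is clear. As $\tau$ is conjugate-linear, the condition that $\tau(\frl_i) \subset \frl_{-i}$ for all $i$ says that $\sigma \tau \sigma^{-1} = \tau$. So we are looking for the fixed points of $\sigma$ on $E$.

Choose $\tau_0 \in E$. By Proposition \ref{prop_affine}, $\sigma \tau_0 \sigma^{-1} = \tau_0 e^{\ad Y}$ for some $Y \in \fra$, and then for every $X \in \fra$ we have
\[ \sigma \left( \tau_0 e^{\ad X} \right) \sigma^{-1} = \tau_0 e^{\ad (Y + \sigma X)}. \]
The fixed points therefore correspond to the solutions $X \in \fra$ of $(1 - \sigma) X = Y$. The endomorphism $1 - \sigma$ of $\fra$ has kernel $\fra \cap \frl_0 = 0$, so there is exactly one fixed point $\tau_T$.

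Since $\kappa$ fixes $T$ and preserves each $\frl_i$, the compact conjugation $\kappa \tau_T \kappa$ satisfies the same two conditions as $\tau_T$, and so equals $\tau_T$. By \S \ref{subsec_dictionary}, this proves (1), with $\theta_T = \tau_T|_\frh$.

Conjugation by $\theta_T$ takes graded automorphisms to graded automorphisms, so it preserves $G$. The group $K_G = K_H \cap G(\bC)$ is compact, so $\theta_T|_G \in X_G$. If $g \in G(\bR)$, then $g \theta_T g^{-1}$ satisfies the conditions of (1) for the vector $gT$, and is therefore $\theta_{gT}$. This proves (2).
\end{proof}

\section{Example: The lengths of root vectors}\label{sec_example}

We keep the notation of the last proof. To know $\theta_T$ is to know the inner product $\langle \cdot, \cdot \rangle_{\tau_T}$, whose norm we denote by $\| \cdot \|_T$. This inner product equals $B$ on $\fra$. The subalgebra $\frc$ and the root spaces are mutually orthogonal, since they are the joint eigenspaces of the self-adjoint operators $\ad X$, $X \in \fra$. Only the lengths of root vectors remain to be found.

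\begin{proposition}\label{prop_formula}
Let $v \in \frl$ be a root vector for $\frc$.
\begin{enumerate}
\item For any $\tau \in E$ (for instance, the one given by Weyl's construction), we have
\[ \| v \|_T = \Big( \prod_{j=0}^{m-1} \| \sigma^j v \|_\tau \Big)^{1/m}. \]
\item If $m = 2$, then $\| v \|_T^2 = | B(v, \sigma v) |$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\alpha$ be the root of $v$, and write $\tau_T = \tau e^{\ad X}$ with $X \in \fra$. As $\sigma$ commutes with $\tau_T$, it preserves $\| \cdot \|_T$, so
\[ \| v \|_T^2 = \| \sigma^j v \|_T^2 = e^{\alpha(\sigma^{-j} X)} \| \sigma^j v \|_\tau^2. \]
Taking the product over $j$ gives (1), because $\sum_{j=0}^{m-1} \sigma^{-j} X \in \fra \cap \frl_0 = 0$.

If $m = 2$, then $\sigma$ and $\tau_T$ both act as $-1$ on $\fra$, and both preserve $\| \cdot \|_T$. Thus $\tau_T \sigma v$ is a multiple of $v$ of the same length, and $|B(v, \sigma v)| = |\langle v, \tau_T \sigma v \rangle_{\tau_T}| = \| v \|_T^2$.
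\end{proof}

The second formula is the analogue, for an arbitrary stable $\bZ/2\bZ$-grading, of the description in \cite[\S 2]{Lag24}. There $T$ is a self-adjoint operator on a quadratic space, and an eigenvector $b$ of $T$ has squared length $|(b, b)|$.

\end{document}
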